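\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}

\title{First integrals and the limit cycle born at a fold-fold singularity
of a planar switched system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Makarenkov's theorem on the limit cycle that relay
(hysteresis) switching creates at a fold-fold singularity. Each of the two
subsystems has a local first integral, and these integrals can be scaled so that
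their $y^2$ terms agree. An exact identity expresses the displacement over one
turn through their difference. It shows that the displacement is monotone, which
gives uniqueness, stability and the domain of attraction at once. The proof needs
$C^2$ instead of $C^4$ vector fields, and a few more lines show that the cycle
attracts a fixed neighborhood of the singularity. One sign in the coefficient
$\alpha$ of the 2016 statement must be changed, as an example shows.
\end{abstract}

\noindent{\bf Key words.} Switched system, hysteresis, fold-fold singularity,
limit cycle, first integral

\noindent{\bf AMS subject classifications.} 37G15, 34A36, 93C30

\section{Introduction}
The subject of this note is the switched system
\begin{gather}
\dot x=f^i(x,y),\qquad \dot y=g^i(x,y),\label{fg}\\
i:=R\ \ \text{if}\ \ x(t)=\eps,\qquad\quad i:=L\ \ \text{if}\ \ x(t)=-\eps,
\label{RL}
\end{gather}
where $\eps\ne0$ is a small parameter. A solution follows the $R$-system until it
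hits the line $x=-\eps$, then the $L$-system until it hits the line $x=\eps$, and
so on. Strictly between the two lines the initial letter is arbitrary. Elsewhere
it is the letter that \eqref{RL} assigns to the nearer line. We assume throughout
that $f^i$ and $g^i$ are $C^2$ and that
\begin{equation}\label{ff}
f^L(0)=f^R(0)=0,\qquad f^R_y(0)f^L_y(0)>0,\qquad g^R(0)g^L(0)<0,
\end{equation}
where subscripts denote partial derivatives. Thus the origin is a fold-fold
singularity at which the two vector fields point in opposite directions.

The bifurcation of a limit cycle of size $|\eps|^{1/3}$ from this singularity is
due to Makarenkov \cite{mak}, who denotes the parameter by $x$. He expands four
point transformations and their flight times in a region $|\eps|\le m|y|^3$,
carries the remainders and their derivatives through the compositions, and applies
an implicit function theorem adapted to that region. Simpson
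\cite[Theorem~11.3]{sim} gives another derivation, also by asymptotic expansion
of a Poincar\'e map. Novaes, Santana and Simpson \cite[Theorem~1]{nss} treat
analytic systems with tangencies of any even order and with degenerate Lyapunov
coefficients, which we do not consider. They too study half-return maps and flight
times in cusp-shaped regions.

The proof below expands neither the flight times nor the derivative of the
Poincar\'e map, and it uses the point transformations to leading order only. Its
one Taylor computation concerns a first integral of a single smooth system and
does not involve $\eps$. Measuring a displacement by a first integral is a
classical idea of Poincar\'e and Pontryagin \cite{pon}, used for piecewise
Hamiltonian systems by Liu and Han \cite{liuhan}. Writing the orbits near a fold as
graphs is also standard, see Filippov \cite[Ch.~4]{fil}. What we add is that the
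\emph{difference} of two suitably scaled first integrals is monotone in $y$ near
the switching points, and that this settles the dynamics.

The theorem cannot be proved exactly as printed in the arXiv text of March 2016,
which is the version of \cite{mak} that we refer to. The term $f_{yy}/f_y$ enters
the coefficient $\alpha$ there with a plus sign, and with that sign the statement is
false (section~\ref{counter}). We prove the whole statement with the minus sign.
The corrected coefficient is not new. It is three times the known quadratic
coefficient of the return map at a fold, see Novaes and Silva
\cite[Corollary~1]{ns} and \cite[\S2.2]{nss}.

We proceed in the following order. Section~\ref{ss1} constructs the first
integrals, section~\ref{ss2} defines the Poincar\'e map and derives the identity
for its displacement, and section~\ref{ss3} deduces the dynamics. The main theorem
is stated in section~\ref{ss4}. Section~\ref{appl} contains the counterexample and
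revisits the two applications of \cite{mak}. Besides calculus, we use only the fact
that solutions of a $C^2$ equation are $C^2$ functions of time and of the initial
data \cite[Ch.~V]{har}.

\section{The main result}
For $i=L,R$ put
\begin{equation}\label{ab}
\alpha^i=2\,\frac{f^i_x(0)+g^i_y(0)}{g^i(0)}-\frac{f^i_{yy}(0)}{f^i_y(0)},
\qquad \beta^i=-\frac{2g^i(0)}{f^i_y(0)},
\end{equation}
and let $\alpha=\alpha^L-\alpha^R$ and $\beta=\beta^R-\beta^L$. In
sections~\ref{ss1}--\ref{ss3} we assume that
\begin{equation}\label{norm}
f^L_y(0)>0,\qquad f^R_y(0)>0,\qquad g^R(0)<0<g^L(0),\qquad \eps>0.
\end{equation}
Then $\beta^L<0<\beta^R$ and $\beta>0$. The other cases will follow by reflection.
We write $a\sim b$ when $a/b\to1$.

\subsection{The first integrals in the neighborhood of a fold-fold singularity}
\label{ss1}
The constants \eqref{ab} are Taylor coefficients of first integrals.

\begin{lemma}\label{lemH}
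For $i=L,R$, system \eqref{fg} has a $C^2$ first integral $H^i$ near the origin
such that, as $(x,y)\to0$,
\begin{align}
H^i_y(x,y)&=2y-\alpha^iy^2+o(y^2)+O(|x|),\label{Hy}\\
H^i(x,y)&=\beta^ix+y^2-\tfrac13\alpha^iy^3+o(|x|+|y|^3).\label{H}
\end{align}
\end{lemma}

\begin{proof}
We omit the index $i$ on functions. Since $g(0)\ne0$, the orbits near the origin
are the graphs of solutions of $dx/dy=h(x,y)$, where $h=f/g$. Let $H(x,y)$ be
$\beta^i$ times the abscissa at which the orbit through $(x,y)$ crosses the
$x$-axis. Then $H$ is $C^2$ and constant on orbits, and
\[
H(x,0)=\beta^ix,\qquad H_y=-hH_x.
\]
As $h(0)=0$, differentiating the second equality in $x$ gives
$H_{xy}(0)=-\beta^ih_x(0)$. Therefore
\[
H_y(0,y)=-\beta^i\Bigl(h_y(0)y+\tfrac12h_{yy}(0)y^2+o(y^2)\Bigr)
\Bigl(1-h_x(0)y+o(y)\Bigr).
\]
The coefficient of $y$ is $-\beta^ih_y(0)=2$. Hence the coefficient of $y^2$ is
\[
\frac{h_{yy}(0)}{h_y(0)}-2h_x(0)
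=\frac{f_{yy}(0)}{f_y(0)}-\frac{2g_y(0)}{g(0)}-\frac{2f_x(0)}{g(0)}=-\alpha^i.
\]
This proves \eqref{Hy}, because $H_y$ is $C^1$. To get \eqref{H}, integrate $H_y$
from $(0,0)$ to $(0,y)$, and then $H_x=\beta^i+o(1)$ from $(0,y)$ to $(x,y)$.
\end{proof}

\subsection{The Poincar\'e map and its displacement}\label{ss2}
We first check that solutions turn around the origin.

\begin{lemma}\label{lemP}
If $\eps$ and $|u|$ are small enough, the solution of \eqref{fg}--\eqref{RL} that
starts at $(\eps,u)$ switches to $L$ at a point $(-\eps,v)$ and then back to $R$ at
a point $(\eps,w)$. It arrives at both points transversally, $v$ and $w$ are $C^1$
functions of $u$, and
\begin{equation}\label{vw}
v\sim-\sqrt{u^2+2\beta^R\eps},\qquad w\sim\sqrt{u^2+2\beta\eps}
\qquad\text{as }(\eps,u)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Along the $R$-system, $\ddot x=f^R_xf^R+f^R_yg^R\le-c$ near the origin for some
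$c>0$. So, for any fixed small $\tau>0$, the $R$-solution satisfies
\[
x(\tau)\le\eps+f^R(\eps,u)\tau-\tfrac12c\tau^2<-\eps
\]
once $(\eps,u)$ is small. It therefore reaches $x=-\eps$ in a time that tends to
zero with $(\eps,u)$, and by concavity it arrives with $\dot x<0$. Along the
$L$-system $x(t)$ is uniformly convex, and the same argument brings the solution
back to $x=\eps$ with $\dot x>0$. In particular $v,w\to0$. By transversality and
the implicit function theorem, $v$ and $w$ are $C^1$ in $u$.

The first integrals are conserved along the two arcs:
\begin{equation}\label{cons}
H^R(-\eps,v)=H^R(\eps,u),\qquad H^L(\eps,w)=H^L(-\eps,v).
\end{equation}
Since $H^i=\beta^ix+y^2+o(|x|+y^2)$ and $\beta^L<0<\beta^R$, this gives
$v^2\sim u^2+2\beta^R\eps$ and $w^2\sim v^2-2\beta^L\eps\sim u^2+2\beta\eps$.
Thus $\eps=o(|v|)$ and $\eps=o(|w|)$, so $f^R(-\eps,v)$ has the sign of $v$ and
$f^L(\eps,w)$ has the sign of $w$. The signs of $\dot x$ found above now give
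$v<0<w$.
\end{proof}

The Poincar\'e map is $P(u)=w$. We measure its displacement by $H^L$ and compare
the two integrals, setting
\[
D(u)=H^L(\eps,P(u))-H^L(\eps,u),\qquad K=H^L-H^R.
\]
By \eqref{cons},
\begin{equation}\label{key}
D(u)=K(-\eps,v)-K(\eps,u).
\end{equation}
The point of this identity is that the leading term $2y$ of \eqref{Hy} cancels in
$K_y$. Lemma~\ref{lemH} yields
\begin{align}
K_y(x,y)&=-\alpha y^2+o(y^2)+O(|x|),\label{Ky}\\
D(u)&=2\beta\eps+\tfrac13\alpha(u^3-v^3)+o(\eps+|u|^3+|v|^3).\label{D}
\end{align}

\subsection{The dynamics of the map $P$}\label{ss3}

\begin{proposition}\label{prop}
Let $\alpha\ne0$ and $m>|\alpha|/(3\beta)$. For every sufficiently small $\delta>0$
there is $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$ and
$J=[\sqrt[3]{\eps/m},\,\delta]$.
\begin{itemize}
\item[\rm(a)] If $\alpha<0$, then $P$ has exactly one fixed point $u_*$ in $J$. It
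is interior to $J$, $0<P'(u_*)<1$, and $u_*^3\sim-3\beta\eps/\alpha$ as $\eps\to0$.
The iterates of any other $u\in J$ stay in $J$ and tend to $u_*$ strictly
monotonically.
\item[\rm(b)] If $\alpha>0$, then the iterates of any $u\in J$ increase and leave
$J$ in finitely many steps.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: The signs.} For $u\in J$ we have $\eps\le mu^3$, so \eqref{vw} gives
$v\sim-u$ and $w\sim u$ as $u\to0$, uniformly in $\eps$. Hence $x=O(|y|^3)$ at the
point $(-\eps,v)$ and on the closed segment from $(\eps,u)$ to $(\eps,w)$. If
$\delta$ is small, \eqref{Hy} and \eqref{Ky} show that at all these points
\[
\sign H^L_y=\sign H^R_y=\sign y,\qquad \sign K_y=-\sign\alpha.
\]
In particular, $D(u)$ has the sign of $P(u)-u$. Differentiating \eqref{cons} in $u$
gives $v'<0$ and then $P'>0$. Differentiating \eqref{key} now shows that
\begin{equation}\label{Dprime}
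D'(u)=K_y(-\eps,v)\,v'-K_y(\eps,u)\quad\text{has the sign of }\alpha.
\end{equation}
Finally, \eqref{D} becomes
\begin{equation}\label{DJ}
D(u)=2\beta\eps+\bigl(\tfrac23\alpha+\eta\bigr)u^3,
\end{equation}
where $\eta\to0$ as $u\to0$, uniformly in $\eps\le mu^3$. We take $\delta$ so small
that $|\eta|<\min\{\frac13|\alpha|,\ 2\beta m-\frac23|\alpha|\}$ on $J$.

\emph{Step 2: The iterates.} If $\alpha>0$, then $D>0$ by \eqref{DJ}. So $P(u)-u$
has a positive minimum on $J$, which proves (b).

Let $\alpha<0$. By \eqref{DJ}, $D>0$ at the left end of $J$, where $\eps=mu^3$, and
$D(\delta)<0$ for small $\eps$. By \eqref{Dprime}, $D$ decreases strictly, so it has
exactly one zero $u_*$. Since $P$ increases and $P(u)-u$ has the sign of $D(u)$, we
have on $J$
\[
u<P(u)<u_*\ \ \text{if}\ \ u<u_*,\qquad\quad u_*<P(u)<u\ \ \text{if}\ \ u>u_*.
\]
The iterates therefore converge monotonically to a fixed point, which must be
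$u_*$. From $0>D'(u_*)=H^L_y(\eps,u_*)(P'(u_*)-1)$ we get $P'(u_*)<1$. By
\eqref{DJ}, $u_*^3=2\beta\eps/(\frac23|\alpha|-\eta)\le6\beta\eps/|\alpha|$. So
$u_*\to0$ as $\eps\to0$, hence $\eta\to0$ and $u_*^3\sim3\beta\eps/|\alpha|$.
\end{proof}

\subsection{The main theorem}\label{ss4}
We now drop assumption \eqref{norm}.

\begin{theorem}\label{main}
Let the $C^2$ functions $f^L,g^L,f^R,g^R$ satisfy \eqref{ff}, let $\alpha\ne0$, and
let $m>|\alpha|/(3|\beta|)$. There is $\delta>0$ such that the following holds for
all sufficiently small $\eps$ with $\eps f^R_y(0)g^R(0)<0$ and for
\[
J=\Bigl\{y:\ -\sign(g^R(0))\,y\in\bigl[\sqrt[3]{|\eps|/m},\,\delta\bigr]\Bigr\}.
\]
\begin{itemize}
\item[\rm(a)] Suppose that $\alpha\beta f^R_y(0)<0$ or, equivalently,
$\alpha g^R(0)>0$. Then there is exactly one $y_*\in J$ for which the solution of
\eqref{fg}--\eqref{RL} starting at $(\eps,y_*)$ is periodic. This solution is an
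orbitally asymptotically stable limit cycle, and $y_*^3\sim-3\beta\eps/\alpha$ as
$\eps\to0$. Every solution that starts in $\{\eps\}\times J$ returns to
$\{\eps\}\times J$ infinitely often, and the points of return converge to
$(\eps,y_*)$.
\item[\rm(b)] Suppose that $\alpha g^R(0)<0$. Then, for every solution that starts
in $\{\eps\}\times J$, the successive points of switching to $R$ move away from the
origin and leave $\{\eps\}\times J$ after finitely many turns.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{ff}, $\beta^R$ and $\beta^L$ have opposite signs. So $\beta$ is nonzero
and has the sign of $-f^R_y(0)g^R(0)$, which gives the equivalence in (a).

The reflection $y\mapsto-y$ changes the signs of $g^i(0)$, $f^i_y(0)$, $\alpha$ and
preserves $\beta$. The reflection $(x,\eps)\mapsto(-x,-\eps)$ changes the signs of
$f^i_y(0)$, $\beta$ and preserves $g^i(0)$, $\alpha$. Both preserve the rule
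\eqref{RL} and the statement, so we may assume \eqref{norm}. Part (b) is then
proposition~\ref{prop}(b).

For (a), observe that a solution cannot meet $\{\eps\}\times J$ in the middle of a
turn. On the $L$-arc, $x<\eps$ until the end. On the $R$-arc, $x(t)$ is strictly
concave, so it can return to $x=\eps$ only with $\dot x<0$, whereas $f^R>0$ on
$\{\eps\}\times J$ for small $\delta$. The points of return of the solution
starting at $(\eps,u)$ are thus exactly the points $(\eps,P^n(u))$.
Proposition~\ref{prop}(a) gives existence, uniqueness, convergence and the
asymptotics, with $y_*=u_*$. Both switchings of the cycle are transversal, so
nearby solutions depend continuously on their initial states over a turn. Orbital
asymptotic stability therefore follows from $0<P'(u_*)<1$.
\end{proof}

\begin{remark}
The main theorem of \cite[\S2.4]{mak} assumes $C^4$ smoothness, \eqref{ff},
$\alpha\beta f^R_y(0)<0$ and $m>|\alpha|/|\beta|$. With the sign in \eqref{ab}
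corrected, it is contained in theorem~\ref{main}(a). It also lists an unstable
alternative for $\alpha g^R(0)<0$, but the equivalence in (a) shows that its
hypotheses exclude this case. Part (b) describes what happens instead; compare
\cite[Remark~1]{nss}. When $f^L_{yy}(0)/f^L_y(0)=f^R_{yy}(0)/f^R_y(0)$, the
correction does not change $\alpha$, and the statement holds as printed.
\end{remark}

The proof of the theorem is complete. The same identity also reaches the region
$|\eps|>m|y|^3$, which is left aside in \cite{mak}.

\begin{corollary}\label{cor}
In case {\rm(a)} of theorem~\ref{main}, the cycle attracts all solutions that start
in some neighborhood of the origin that does not depend on $\eps$.
\end{corollary}

\begin{proof}
Assume \eqref{norm}. The concavity and convexity argument of lemma~\ref{lemP}
brings every solution from a small fixed neighborhood of the origin to a point
$(\eps,u)$ with $|u|\le\delta/2$. Put $I=[\sqrt{\beta\eps},\sqrt[3]{\eps/m}\,]$. By
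\eqref{vw}, for small $\delta$ and then small $\eps$, the map $P$ sends
$[-\delta/2,\delta/2]$, and in particular $I$, into $I\cup J$. On $I$, \eqref{vw}
gives $u^3+|v|^3\le(2+o(1))\eps/m$ as $\eps\to0$, so by \eqref{D}
\[
D(u)\ge\Bigl(2\beta-\frac{2|\alpha|}{3m}+o(1)\Bigr)\eps>0.
\]
Each turn that starts in $I$ thus raises $H^L(\eps,\cdot)$ by at least a fixed
positive amount. This function is bounded on $I$, so the iterates eventually
enter $J$.
\end{proof}

\section{Applications}\label{appl}

\subsection{An example that decides the sign in \eqref{ab}}\label{counter}
Take
\[
(f^L,g^L)=(y,\,1),\qquad (f^R,g^R)=(y+y^2,\,-1),\qquad \eps>0.
\]
Condition \eqref{ff} holds and $\beta=4$. With a plus sign before $f_{yy}/f_y$ one
would have $\alpha=-2$ and $\alpha\beta f^R_y(0)<0$, so the printed statement
asserts a limit cycle for small $\eps$. However, $H^L=-2x+y^2$ and
$H^R=2x+y^2+\frac23y^3$ are global first integrals, and for every turn \eqref{key}
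reads
\[
D(u)=8\eps+\tfrac23(u^3-v^3).
\]
This is positive, because $\dot y=-1$ on the $R$-arc gives $v<u$. Since
$\dot y=\pm1$, a periodic solution would have to switch, and so would consist of
full turns whose displacements add up to zero. Hence there is no periodic solution
at all. Formula \eqref{ab} gives $\alpha=2$, which is case (b).

\subsection{The mass-spring oscillator and the anti-lock braking system}
Both models of \cite[\S3]{mak} have $f^i_{yy}=0$, so the change of sign does not
affect them.

For the oscillator, $f^i=y$ and $g^i=-x-c^iy+d^i$, with $c^L,c^R>0$ and $d^Ld^R<0$.
Here $\alpha g^R(0)=2c^R-2c^Ld^R/d^L>0$. For small $\eps$ with $\eps d^R<0$,
theorem~\ref{main} gives a stable cycle with
\[
y_*^3\sim\frac{3(d^R-d^L)}{c^R/d^R-c^L/d^L}\,\eps.
\]

For the braking system, let $x$ be the deviation of the wheel slip from its target
$\lambda_0$, and let $y$ be the deviation of the braking torque from
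$F(\lambda_0)/F_0$. Then $f^i=F(\lambda_0)-F(\lambda_0+x)+F_0y$, $g^L=k$ and
$g^R=-k$, where $F$ describes the friction and $F_0,k>0$. We find
$\alpha=-4F'(\lambda_0)/k$ and $\beta=4k/F_0$. If $F'(\lambda_0)>0$, then for small
$\eps>0$ there is a stable cycle with $y_*^3\sim3k^2\eps/(F_0F'(\lambda_0))$.

\section{Conclusions}
Identity \eqref{key} is an energy balance. Over one turn of amplitude $u$, the
hysteresis supplies about $2\beta\eps$ and a stable fold-fold singularity removes
about $\frac23|\alpha|u^3$. The limit cycle is the turn on which the two amounts
agree. It is unique and attracting because the net gain decreases with $u$, and by
\eqref{Dprime} this needs only the signs of $K_y$ and $v'$.

\end{document}
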